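# Analyticity in time and backward uniqueness for the laws of stochastic partial differential equations with multiplicative white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transition probabilities of a uniformly elliptic diffusion in finite dimensions are analytic in time, even when its coefficients are not analytic. Hence the law at one positive time determines the initial law. For a stochastic partial differential equation (SPDE) with multiplicative space–time white noise the usual proofs are not available, since neither resolvent estimates nor a sector condition are known for the generator. We prove both properties for reaction–diffusion systems on the circle with coefficients of class $C^{15}$ and a bounded, uniformly invertible diffusion coefficient. The transition probabilities are real analytic in $t>0$ in total variation. If the drift is superlinearly damping, as for the Allen–Cahn equation, the transition semigroup is real analytic in $t>0$ in operator norm and is injective on all finite measures, with a Hölder stability estimate. The proof expresses a change of speed as a holomorphic change of measure. It uses an adapted truncation of stochastic convolutions and an expansion of the coefficients over space–time cells.

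*Key words and phrases.* Stochastic partial differential equations, transition semigroup, analyticity in time, backward uniqueness, coupling.

## 1. Introduction

Analyticity in time is one of the basic smoothing properties of parabolic equations. A uniformly elliptic operator with bounded, uniformly continuous coefficients generates an analytic semigroup [20], so the transition probabilities of the corresponding diffusion are analytic in $t>0$. A classical consequence is backward uniqueness: two solutions of the Fokker–Planck equation which agree at one time agree at all earlier times. See [16] for parabolic equations and [12] for the recovery of the initial law of a diffusion.

In infinite dimensions such results rest on special structure. A reversible Markov semigroup is analytic on $L^p$ of its invariant measure for $1<p<\infty$ [19]. Without reversibility one needs a sector condition, which is well understood for Ornstein–Uhlenbeck semigroups and some of their perturbations [2, 8, 10]. In these examples the noise is additive and there is a Gaussian reference measure.

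In this article we consider the system

$$dU_t=[\Delta U_t+f(U_t)]\,dt+\sigma(U_t)\,dW_t,\qquad U_0=u,\tag{1}$$

on the circle, where $f$ and $\sigma$ act pointwise and $W$ is space–time white noise. It is in general not reversible, and it has no explicit invariant measure. For equations of this type, the known regularity theory of the transition semigroup $P_t$ mainly concerns the initial value. It includes the strong Feller property [17], gradient estimates for polynomial drifts [5] and bounds for higher derivatives [3]. Bréhier and Debussche [4] obtained estimates for the first two derivatives which give a meaning to the Kolmogorov equation for smooth data. To our knowledge, analyticity in time and backward uniqueness of the law have remained open for (1), even for analytic coefficients.

We establish both for coefficients with finitely many derivatives. Theorem 1 shows that the density of $P_t(u,\cdot)$ with respect to $P_T(u,\cdot)$ is an analytic function of $t$ near $T$, with values in any prescribed $L^p$ space. For superlinearly damping drifts the bounds are uniform in $u$. Theorem 2 shows that the law of $U_T$ determines the law of $U_0$. This holds for all initial laws under superlinear damping, and for initial laws with a finite Gaussian moment if the drift grows linearly.

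Our method uses neither the generator nor an Itô formula for (1). We run the equation at a slightly different speed and steer it to the original solution at time $T$, by a drift which depends holomorphically on the speed. This requires two constructions.

- A stochastic convolution is split, in an adapted way, into a uniformly small part and a Cameron–Martin part with Gaussian tails. The small part can be made much smaller on prescribed space–time cells, at a cost which is only polynomial in the size of each cell.
- The high frequencies of $f$ and $\sigma$, which do not tolerate large complex arguments, are switched on one cell at a time. The resulting series converges in a fixed complex disc.

Several ingredients come from earlier work. Coupling by change of measure with multiplicative noise was developed for Harnack inequalities in [22] and for weak uniqueness in [15]. The closest work in method is that of Han [11]. He combines such a coupling for the stochastic heat equation with a Littlewood–Paley decomposition of the diffusion coefficient to prove uniqueness in law. Taylor expansion of the coefficients within the mild equation, as a substitute for Itô's formula, is the technique of Jentzen and Kloeden [13]. We also use a reproducing formula with one-sided supports as in [18], the method of mixtures for self-normalized martingales [1, 7], and Cauchy estimates in switching variables as in cluster expansions [9].

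Section 2 contains the assumptions and Section 3 explains the idea in a simple case. Section 4 sets up the construction and states the main theorem. Examples are given in Section 5, and backward uniqueness and other consequences in Section 6. All proofs are in Section 7.

## 2. Assumptions

Let $\mathbb T=\mathbb R/\mathbb Z$, $d\in\mathbb N$ and $E=C(\mathbb T;\mathbb R^d)$. Let $W$ be an $\mathbb R^d$-valued space–time white noise with respect to a normal filtration on $(\Omega,\mathcal F,\mathbb P)$. We write $z=(t,x)$, and $|\cdot|$ denotes the norm of a Euclidean or Hilbert space.

**Assumption 1 (Diffusion coefficient $\sigma$).** The mapping $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ is of class $C^{15}$ and is bounded together with its derivatives up to order $15$. Every $\sigma(y)$ is invertible and $\sup_y|\sigma(y)^{-1}|<\infty$.

**Assumption 2 (Drift $f$).** The mapping $f:\mathbb R^d\to\mathbb R^d$ is of class $C^{15}$. There are $q\ge1$ and $c,C>0$ such that

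$$|f(y)|\le C(1+|y|^q),\qquad \langle y,f(y)\rangle\le C(1+|y|^2)-c|y|^{q+1},\tag{2}$$

and $|\partial^\gamma f(y)|\le C(1+|y|^q)$ for all multi-indices with $|\gamma|\le15$.

For $q=1$ the second inequality in (2) follows from the first. For $q>1$ it expresses superlinear damping. For $\kappa>0$ and $u\in E$ put

$$M_\kappa(u)=\begin{cases}1,&q>1,\\ \exp(\kappa\|u\|_{L^2}^2),&q=1.\end{cases}$$

Under these assumptions, (1) has a unique mild solution with continuous paths in $E$ (see Lemma 6), and this solution is a Markov process. We denote the law of $U_t$ by $P_t(u,\cdot)$. As usual, $P_t\varphi(u)=\mathbb E\varphi(U_t)$ and $\mu P_t=\int P_t(u,\cdot)\,\mu(du)$. The stochastic convolution of the solution is

$$X_t=\int_0^te^{(t-t')\Delta}\sigma(U_{t'})\,dW_{t'}.$$

## 3. Time changes and changes of measure

### 3.1. Changing the speed

Fix $T>0$ and put

$$J=[T/4,T/2],\qquad a(t)=1+\alpha1_J(t),\qquad \omega(t)=\min\{1,\,2(T-t)/T\}.$$

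Note that $\omega=1$ on $J$ and $\omega(T)=0$. For real $\alpha$ with $|\alpha|<1$, the deterministic time change $t\mapsto\int_0^ta$ shows that the solution of

$$dV_t=a[\Delta V_t+f(V_t)]\,dt+\sqrt a\,\sigma(V_t)\,dW_t,\qquad V_0=u,\tag{3}$$

has law $P_{T+\alpha T/4}(u,\cdot)$ at time $T$. We therefore look for random variables $Z(\alpha)$, holomorphic in $\alpha$, such that for real $\alpha$

$$P_{T+\alpha T/4}\varphi(u)=\mathbb E[Z(\alpha)\varphi(U_T)].\tag{4}$$

### 3.2. A simple case

Replace $U$ for a moment by a real Brownian motion $B$, and put

$$V_t=B_t+\omega(t)w_t,\qquad w_t=(\sqrt{1+\alpha}-1)(B_{t\wedge T/2}-B_{t\wedge T/4}).$$

Then $V_T=B_T$ and $dV=\sqrt a\,dB+\omega'w\,dt$. The Girsanov density which removes the drift $\omega'w$ is holomorphic in $\alpha$ and satisfies (4).

For (1) we again seek $V=U+\omega w$. Now the coefficients must be evaluated at $V$, which is complex for complex $\alpha$. A component of $\sigma$ with frequency $N$ can be controlled only where $|V-U|$ is of order $1/N$. This must hold on every path, and the drift which enforces it must have a Girsanov density with finite moments. The next section describes how to achieve both.

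## 4. Construction of the analytic continuation

### 4.1. Cells

For $j\ge0$, partition $[0,T]\times\mathbb T$ into $8^j$ congruent rectangles of size $T4^{-j}\times2^{-j}$. These are the *cells* of level $j$, and $j(Q)$ denotes the level of a cell $Q$. Put

$$N_j=2^{2j/5},\qquad \delta=1/N_{j_0},$$

where the integer $j_0\ge0$ will be chosen later. Let $\mathcal S$ be the set of all cells of level greater than $j_0$.

Functions are extended by zero to negative times, and $*$ denotes convolution on $\mathbb R\times\mathbb T$. Fix a real function $\chi\in C_c^\infty((0,T)\times(-\frac12,\frac12))$ with integral one and with vanishing moments of orders one and two. Put $\chi_j(t,x)=8^j\chi(4^jt,2^jx)$ for $j\ge0$, $\chi_{-1}=0$ and

$$\Psi_j=\chi_j-\chi_{j-1},\qquad \Phi_j=\chi_j+\chi_{j-1}.$$

These kernels are causal, that is, supported in $t\ge0$. The sum $\sum_{j\le n}\Phi_j*\Psi_j=\chi_n*\chi_n$ is an approximate identity.

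Let $S\subset\mathcal S$ be finite. A cell of level $j$ is *blocked* if $j\le j_0$, or if it meets $Q-\operatorname{supp}\Phi_j$ for some $Q\in S$ with $j(Q)\ge j$. The support of $\Phi_j$ lies in $[0,4T4^{-j}]\times[-2^{-j},2^{-j}]$, so each $Q$ blocks at most $15$ cells of each level. The number $n_S$ of blocked cells thus satisfies

$$n_S\le2\cdot8^{j_0}+15\sum_{Q\in S}j(Q).\tag{5}$$

### 4.2. Truncated stochastic convolutions

Let $\Gamma$ be the heat kernel on $\mathbb T$, and put

$$L=\partial_t-\Delta,\qquad G\varphi=\Gamma*\varphi,\qquad K=1_J\,\Delta G,\qquad \|\varphi\|_\beta^2=\int_0^\infty\!\!\int_{\mathbb T}e^{-2\beta t}|\varphi|^2 .$$

For $\beta\ge1$ the causal operators $\Delta G$ and $K$ are contractions for $\|\cdot\|_\beta$ (see Section 7.1). Hence the transpose $K^*$ is a contraction for $\|\cdot\|_{-\beta}$. If $\varphi$ vanishes after a time $t$, so does $K^*\varphi$.

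Let $H$ be a separable real Hilbert space, and identify $H^d$ with the linear maps $\mathbb R^d\to H$. An *input of size $\eta$* is a sequence $g=(g_n)_{n\ge0}$ of predictable $H^d$-valued fields on $[0,T]\times\mathbb T$ with $\sum_n\sup|g_n|\le\eta$, the suprema being taken over $\Omega\times[0,T]\times\mathbb T$. For an input $g$ define

$$\Xi(\varphi)=\sum_{n\ge0}\int_0^T\!\!\int_{\mathbb T}(K^{*n}\varphi)\,g_n\,dW,\qquad D(z)=\Xi(\Gamma(z-\cdot)).\tag{6}$$

The term with $n=0$ in $D$ is an ordinary stochastic convolution. The other terms will account for the change of speed. The field $D$ is adapted and continuous in mean square, and we take a predictable version.

Put $D_j=\Psi_j*D$. Let $\bar D_j$ be zero on the blocked cells of level $j$. On the other cells of level $j$, let it be the projection of $D_j$ onto the closed ball of radius $1/N_j$ in $H$. The *truncated convolution* of $g$ is the field

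$$\mathcal T(g)=\sum_{j\ge0}\Phi_j*\bar D_j\qquad\text{on }[0,T]\times\mathbb T .$$

### 4.3. Switches

Fix a Schwartz function $\psi$ on $\mathbb R^d$ whose Fourier transform $\int e^{-i\xi\cdot y}\psi(y)\,dy$ is real, even, supported in the unit ball and equal to one near zero. For $F\in\{f,\sigma\}$, let $F^{(j)}$ be the convolution of $F$ with $N_j^d\psi(N_j\,\cdot)$, and put $F_j=F^{(j)}-F^{(j-1)}$. These functions are entire, and $F=F^{(j_0)}+\sum_{j>j_0}F_j$.

Let $\lambda=(\lambda_Q)_{Q\in\mathcal S}$ be a finitely supported family of *switches* with $|\lambda_Q|\le N_{j(Q)}^{13}$. If $z=(t,x)$ lies in the cell $Q$ of level $j>j_0$, put

$$\vartheta_j(z)=\begin{cases}\lambda_Q,&\text{if }t\ge T/4\text{ and }\omega(t)>1/N_j,\\ 1,&\text{otherwise,}\end{cases}$$

and define

$$F^\lambda(z,y)=F^{(j_0)}(y)+\sum_{j>j_0}\vartheta_j(z)F_j(y).$$

Thus $F^\lambda=F$ for $t<T/4$, while the sum is finite for $T/4\le t<T$.

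For real $\alpha$ and $\lambda$, let $\mu(\alpha,\lambda)$ be the law at time $T$ of the solution of

$$dV_t=a[\Delta V_t+f^\lambda(z,V_t)]\,dt+\sqrt a\,\sigma^\lambda(z,V_t)\,dW_t,\qquad V_0=u.\tag{7}$$

This equation is well posed if $j_0$ is large (see Section 7.3).

### 4.4. The expansion and the main result

Turning on all switches restores $f$ and $\sigma$. Inclusion–exclusion therefore suggests the expansion

$$P_{T+\alpha T/4}(u,\cdot)=\sum_{S\subset\mathcal S\text{ finite}}\ \sum_{S'\subset S}(-1)^{|S\setminus S'|}\mu(\alpha,1_{S'}).\tag{8}$$

We shall continue each inner sum to a complex disc which does not depend on $S$, and show that the series converges there. This gives the main result.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold, and let $T>0$, $p\in[1,\infty)$ and $\kappa>0$. There are $r\in(0,T)$ and $C<\infty$ with the following property. For every $u\in E$ there is a holomorphic mapping $R^u$ from $\{\tau\in\mathbb C:|\tau|<r\}$ to the complex space $L^p(P_T(u,\cdot))$ such that*

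$$\sup_{|\tau|<r}\|R^u(\tau)\|_{L^p}\le CM_\kappa(u)$$

*and*

$$P_{T+\tau}(u,\cdot)=R^u(\tau)\,P_T(u,\cdot)\qquad\text{for }\tau\in(-r,r).$$

*In particular, $t\mapsto P_t(u,\cdot)$ is real analytic on $(0,\infty)$ in total variation. For every bounded Borel function $\varphi$ on $E$ and every $n\ge0$,*

$$\big|\partial_t^nP_t\varphi(u)|_{t=T}\big|\le CM_\kappa(u)\,n!\,r^{-n}\|\varphi\|_\infty .\tag{9}$$

The number $15$ in the assumptions has not been optimized. We make no claim about the constants as $T\to0$, so we do not assert that $P_t$ is a holomorphic semigroup on a sector with vertex at the origin.

## 5. Examples

### 5.1. The nonlinear stochastic heat equation

Let $d=1$ and $f=0$, and let $\sigma$ be smooth, bounded away from zero, and bounded together with its derivatives. Theorem 1 applies with $q=1$. For instance, $\sigma$ may be nonconstant but equal to one outside a compact set, so that it belongs to no quasi-analytic class.

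### 5.2. Allen–Cahn equations and non-gradient systems

The drift $f(y)=y-|y|^2y$ satisfies Assumption 2 with $q=3$. So does

$$f(y)=Ay-|y|^2y+b|y|^2(-y_2,y_1),\qquad y\in\mathbb R^2,$$

for every matrix $A$ and every $b\in\mathbb R$. With any $\sigma$ as in Assumption 1, the bounds of Theorem 1 are then uniform in the initial value.

### 5.3. The role of the assumptions

Let $d=1$, $f=0$ and $\sigma=1$. The first cosine coefficient of $U_t$ is Gaussian. Its variance does not depend on $u$, and its mean is $e^{-4\pi^2t}$ times the corresponding coefficient of $u$. Hence

$$\sup_u\|P_t(u,\cdot)-P_{t'}(u,\cdot)\|_{\mathrm{TV}}=2\qquad\text{for }t\ne t',$$

so the bounds cannot be uniform in $u$ when $q=1$. Some nondegeneracy is also necessary. For $\sigma=0$ the laws are Dirac measures, which in general are not even continuous in total variation.

## 6. Backward uniqueness and other consequences

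### 6.1. Backward uniqueness

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold and let $T>0$. Let $\mu$ be a finite signed Borel measure on $E$ with $\int M_\kappa\,d|\mu|<\infty$ for some $\kappa>0$. This is no restriction if $q>1$.*

1. *If $\mu P_T=0$, then $\mu=0$.*
2. *If $\varphi$ is bounded and continuous on $E$ and $P_T\varphi=0$, then $\varphi=0$.*
3. *If $q>1$ and $0<t<T$, there are $C<\infty$ and $\gamma\in(0,1)$, independent of $\mu$, such that*

$$\|\mu P_t\|_{\mathrm{TV}}\le C\,\|\mu\|_{\mathrm{TV}}^{1-\gamma}\,\|\mu P_T\|_{\mathrm{TV}}^{\gamma}.$$

For the equations of Section 5.2, two solutions with different initial laws therefore have different laws at every time. In particular, a solution which does not start in equilibrium does not reach it in finite time.

### 6.2. Operator norms and eigenvalues

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold with $q>1$. Let $\mathcal B$ be either the space of bounded complex Borel functions on $E$, or the complex space $L^p(\pi)$, where $1<p<\infty$ and $\pi$ is an invariant probability measure. Then $t\mapsto P_t$ is real analytic on $(0,\infty)$ in the operator norm of $\mathcal B$. Moreover, there is $C<\infty$ such that*

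$$|\operatorname{Im}\nu|\le C(1+|\operatorname{Re}\nu|)$$

*whenever $P_t\varphi=e^{\nu t}\varphi$ for all $t>0$ and some nonzero $\varphi\in\mathcal B$.*

## 7. Proofs

Unless stated otherwise, the constants $c,C>0$ depend only on $T$, $d$, $\chi$, $\psi$ and the constants in the assumptions. In particular, they do not depend on $u$, $j_0$, $S$ or $H$. We write $\|\cdot\|$ for the $L^2$ norm on $[0,T]\times\mathbb T$. For Girsanov's theorem and the stochastic Fubini theorem we refer to [6].

### 7.1. Properties of the truncated convolution

We start with an inequality obtained by the method of mixtures [1, 7].

**Lemma 1.** *Let $\xi=\int_0^T\!\int\Theta\,dW$ be a stochastic integral in a separable Hilbert space, and put $\Sigma=\int_0^T\!\int\Theta\Theta^*\,dz$. Suppose that almost surely $\Sigma$ has operator norm at most $\nu$ and trace at most $n\nu$, where $\nu>0$ and $n\ge0$ are constants. Then*

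$$\mathbb E\exp\big(|\xi|^2/(4\nu)\big)\le e^{n/2}.$$

*Proof.* By projection and monotone convergence we may assume that the space is finite-dimensional. For every vector $y$, the exponential supermartingale gives $\mathbb E\exp(\langle y,\xi\rangle-\frac12\langle y,\Sigma y\rangle)\le1$. Integration in $y$ against the centered Gaussian law with covariance $\nu^{-1}I$ yields

$$\mathbb E\Big[\det(I+\Sigma/\nu)^{-1/2}\exp\big(\tfrac12\langle\xi,(\nu I+\Sigma)^{-1}\xi\rangle\big)\Big]\le1 .$$

Now use $\det(I+\Sigma/\nu)\le e^n$ and $\nu I+\Sigma\le2\nu I$. ∎

For a random field $w$ on $[0,T]\times\mathbb T$ put $[w]_\beta=\sup_ze^{-\beta t}(\mathbb E|w(z)|^2)^{1/2}$.

**Lemma 2.** *There are constants $c_*,C_*>0$, a function $\varepsilon(\beta)$ which tends to zero as $\beta\to\infty$, and a finite nondecreasing function $C(\eta)$, all independent of $H$, $j_0$ and $S$, such that the following holds for all inputs $g,g'$ of size $\eta$.*

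(i) *The field $w=\mathcal T(g)$ is adapted and continuous, vanishes at $t=0$, and satisfies*

$$|w|\le C_*\delta\ \text{ everywhere},\qquad |w|\le C_*/N_{j(Q)}\ \text{ on every }Q\in S.\tag{10}$$

(ii) *For $\beta\ge1$ we have $[\mathcal T(g)-\mathcal T(g')]_\beta\le\varepsilon(\beta)\sum_n[g_n-g_n']_\beta$.*

(iii) *For $Y=D-\mathcal T(g)$, the distribution $LY$ is a predictable square integrable field, $Y=G(LY)$, and*

$$\mathbb E\exp\big(c_*\eta^{-2}\|LY\|^2\big)\le C(\eta)\,3^{n_S}.$$

*Proof.* Each $\Phi_j*\bar D_j$ is adapted, continuous, zero at $t=0$ and bounded by $2\|\chi\|_{L^1}/N_j$. It vanishes identically for $j\le j_0$, and it vanishes on $Q\in S$ for $j\le j(Q)$. Summation over $j$ gives (i).

*Kernel estimates.* We use the Laplace transform in $t$ on the line $\operatorname{Re}s=\beta\ge1$ and Fourier series in $x$, with frequency $k\in\mathbb Z$. The symbol of $L$ is $\ell=s+4\pi^2k^2$, and $|\ell|\ge\max(|s|,4\pi^2k^2)$. The symbol $-4\pi^2k^2/\ell$ of $\Delta G$ thus has modulus at most one. This proves the contraction property stated in Section 4.2.

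Put $\rho=4^{-j}|\ell|$. The moment conditions and the smoothness of $\chi$ give, uniformly in $\beta\ge1$,

$$|\hat\Psi_j|\le C\min(\rho^{3/2},\rho^{-4}),\qquad|\hat\Phi_j|\le C\min(1,\rho^{-4}).$$

For $j=0$ we have used that $\rho\ge1$. For $\gamma\in\{0,1\}^2$ let

$$\partial_j^\gamma=(4^{-j}\partial_t)^{\gamma_1}(2^{-j}\partial_x)^{\gamma_2},\qquad k_{j,\gamma}=4^j(\partial_j^\gamma\Psi_j)*\Gamma .$$

Then $|\hat k_{j,\gamma}|\le C\min(\rho^{1/2},\rho^{-3})$ and $|\ell\hat\Phi_j|\le C4^j\min(\rho,\rho^{-3})$. For $R\ge1$, the set of $(\operatorname{Im}s,k)\in\mathbb R\times\mathbb Z$ with $\rho\le R$ has measure at most $C8^jR^{3/2}$. Plancherel's theorem therefore gives

$$\|k_{j,\gamma}\|_\beta^2\le C8^j,\qquad\sum_{j,\gamma}\|k_{j,\gamma}*\varphi\|_1^2\le C\|\varphi\|_1^2,\tag{11}$$

and, together with the Cauchy–Schwarz inequality in $j$,

$$\Big\|L\sum_j\Phi_j*\varphi_j\Big\|_1^2\le C\sum_j16^j\|\varphi_j\|_1^2 .\tag{12}$$

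Here $\varphi$ and $\varphi_j$ may be $H$-valued. Since $\rho\ge4^{-j}\beta$, we also have $\|k_{j,\gamma}\|_\beta\to0$ as $\beta\to\infty$ for fixed $j$.

The stochastic Fubini theorem and the contraction property of $K^*$ give

$$4^j\partial_j^\gamma D_j(z)=\Xi(k_{j,\gamma}(z-\cdot)),\qquad\|K^{*n}k_{j,\gamma}(z-\cdot)\|_{-\beta}\le e^{\beta t}\|k_{j,\gamma}\|_\beta .\tag{13}$$

*Proof of* (ii). Let $D_j'$ correspond to $g'$. By (13) and the Itô isometry,

$$[D_j-D_j']_\beta\le4^{-j}\|k_{j,0}\|_\beta\sum_n[g_n-g'_n]_\beta .$$

The projection onto a ball is $1$-Lipschitz and $\Phi_j$ is causal. Hence (ii) holds with $\varepsilon(\beta)=2\|\chi\|_{L^1}\sum_j4^{-j}\|k_{j,0}\|_\beta$. The terms of this series are at most $C2^{-j/2}$ and each tends to zero, so $\varepsilon(\beta)\to0$.

*Proof of* (iii). For a cell $Q$ of level $j$ put

$$\xi_Q=\big(4^j\partial_j^\gamma D_j|_Q\big)_{\gamma\in\{0,1\}^2}\in L^2(Q;H)^4 .$$

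The one-dimensional Sobolev inequality, applied in both variables, gives

$$\sup_Q|D_j|^2\le C8^j16^{-j}|\xi_Q|^2=C2^{-j}|\xi_Q|^2 .$$

If $Q$ is not blocked and $\bar D_j\neq D_j$ somewhere on $Q$, it follows that $|\xi_Q|^2\ge c2^jN_j^{-2}=c2^{j/5}$. Put $b_Q=0$ for blocked cells and $b_Q=c2^{j(Q)/5}$ for the others. Since $|D_j-\bar D_j|\le|D_j|$, we obtain

$$\sum_j16^j\|D_j-\bar D_j\|^2\le\Upsilon:=\sum_Q|\xi_Q|^2\,1_{\{|\xi_Q|^2\ge b_Q\}}.\tag{14}$$

Let $A$ be a deterministic finite set of cells. By (13), $\xi_A=(\xi_Q)_{Q\in A}$ is a stochastic integral. Its integrand, viewed as a random operator on $L^2([0,T]\times\mathbb T;\mathbb R^d)$, is

$$\varphi\mapsto\Big(\sum_n\big(k_{j(Q),\gamma}*K^n(g_n\varphi)\big)\big|_Q\Big)_{Q\in A,\,\gamma}.$$

By the second bound in (11), this operator has norm at most $C\eta$. By the first bound in (11) and by (13), its squared Hilbert–Schmidt norm is at most

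$$C\eta^2\sum_{Q\in A}8^{j(Q)}\operatorname{vol}(Q)\le C\eta^2|A| .$$

Lemma 1 with $\nu=C\eta^2$ gives $\mathbb E\exp(|\xi_A|^2/(4\nu))\le e^{|A|/2}$.

Now restrict $\Upsilon$, and the sets $A$, to the cells of level at most $n$. The term with $A=\{Q:|\xi_Q|^2\ge b_Q\}$ shows that

$$e^{\Upsilon/(8\nu)}\le\sum_A\exp\Big(\frac{|\xi_A|^2}{4\nu}-\sum_{Q\in A}\frac{b_Q}{8\nu}\Big).$$

Taking expectations and letting $n\to\infty$, we get

$$\mathbb Ee^{\Upsilon/(8\nu)}\le\prod_Q\big(1+e^{1/2-b_Q/(8\nu)}\big)\le3^{n_S}\exp\Big(2\sum_j8^je^{-c2^{j/5}/(8\nu)}\Big).$$

Finally, $D=\sum_j\Phi_j*D_j$ in $L^2([0,T]\times\mathbb T)$, so $Y=\sum_j\Phi_j*(D_j-\bar D_j)$. By (12), (14) and causality, the series obtained by applying $L$ term by term converges in $L^2$, and $\|LY\|^2\le C\Upsilon$. The terms of $Y$ are smooth, adapted and zero at $t=0$. This proves (iii). ∎

### 7.2. Exponential moments of the solution

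Write $\langle y,f(y+y')\rangle=\langle y+y',f(y+y')\rangle-\langle y',f(y+y')\rangle$. Then (2) and Young's inequality give

$$\langle y,f(y+y')\rangle\le C(1+|y|^2+|y'|^{q+1})-c|y|^{q+1}.\tag{15}$$

**Lemma 3.** *The random variable*

$$\Lambda=\int_{T/4}^T\int_{\mathbb T}\big(1+|U|^{2q}+|\Delta(U-X)|^2\big)$$

*satisfies $\mathbb Ee^{c\Lambda}\le CM_1(u)$.*

*Proof.* Apply Lemma 2 with $H=\mathbb R^d$, $j_0=0$, $S=\emptyset$, $g_0=\sigma(U)$ and $g_n=0$ for $n\ge1$. We obtain

$$X=B+Gh,\qquad|B|\le C_*,\qquad\mathbb Ee^{c\|h\|^2}\le C .$$

The continuous field $V=U-B$ solves $\partial_tV=\Delta V+f(V+B)+h$ with $V_0=u$. Both $\partial_tV$ and $\Delta V$ are square integrable away from $t=0$.

Put $e(t)=\int|V_t|^{q+1}dx$ and test the equation with $|V|^{q-1}V$. The Laplacian makes a nonpositive contribution. By (15) and Young's inequality,

$$e'(t)+c\int|V_t|^{2q}dx\le C\big(1+e(t)+\|h_t\|_{L^2}^2\big).\tag{16}$$

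If $q=1$, Gronwall's lemma gives $e(t)\le C(1+\|u\|_{L^2}^2+\|h\|^2)$.

If $q>1$, put $m=2q/(q+1)>1$. Jensen's inequality gives $\int|V_t|^{2q}dx\ge e(t)^m$, so (16) implies $e'+ce^m\le C(1+\|h_t\|_{L^2}^2)$. The function

$$\tilde e(t)=e(t)-C\int_0^t(1+\|h_{t'}\|_{L^2}^2)\,dt'$$

thus satisfies $\tilde e'\le-c(\tilde e_+)^m$. Hence $\tilde e(t)\le Ct^{-1/(m-1)}$, whatever the initial value.

In both cases, integration of (16) from $T/8$ yields

$$e(T/8)+\int_{T/8}^T\int|U|^{2q}\le C\big(1+\|h\|^2+\log M_1(u)\big).\tag{17}$$

The field $y=U-X=V-Gh$ solves $Ly=f(U)$. We restart this equation at time $T/8$. The smoothing of the heat semigroup and the boundedness of $\Delta G$ give

$$\int_{T/4}^T\int|\Delta y|^2\le C\|y_{T/8}\|_{L^2}^2+C\int_{T/8}^T\int|f(U)|^2 .$$

Moreover, $\|y_{T/8}\|^2_{L^2}\le C(1+e(T/8)+\|h\|^2)$. So $\Lambda$ is bounded by a multiple of the right-hand side of (17), and the assertion follows for small $c$. ∎

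### 7.3. Power series and the coefficients

Fix a finite set $S\subset\mathcal S$ and consider the variables $\zeta=(\zeta_0,(\zeta_Q)_{Q\in S})$. Identify a real homogeneous polynomial $v_n$ of degree $n$ in $\zeta$ with a symmetric $n$-tensor, and let $|v_n|_\otimes$ be its Euclidean tensor norm. Then $|v_n(\zeta)|\le|v_n|_\otimes|\zeta|^n$ for complex $\zeta$. Since symmetrization is an orthogonal projection, $|v_nv'_m|_\otimes\le|v_n|_\otimes|v'_m|_\otimes$.

Let $\mathcal A$ be the real Hilbert space of power series $v=\sum_nv_n$ with

$$|v|^2=\sum_n(1+n)^2|v_n|_\otimes^2<\infty .$$

We have $\sum_n|v_n|_\otimes\le(\pi/\sqrt6)|v|$. Using $1+n\le(1+m)+(1+n-m)$ and Young's convolution inequality, we get

$$\sup_{|\zeta|\le1}|v(\zeta)|\le2|v|,\qquad|vv'|\le3|v||v'| .\tag{18}$$

These constants do not depend on the number of variables. Each coordinate function has norm $2$.

For $y\in\mathbb R^d$ and $v\in\mathcal A^d$, define $F_j(y+v)$ and $F^{(j)}(y+v)$ by their Taylor series at $y$. Put $m_\sigma(y)=1$ and $m_f(y)=1+|y|^q$.

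**Lemma 4.** *These series converge. If $F\in\{f,\sigma\}$ and $|v|,|v'|\le C_*/N_j$, then*

$$\begin{aligned}|F_j(y+v)|&\le Cm_F(y)N_j^{-15},\\ |F_j(y+v)-F_j(y+v')|&\le Cm_F(y)N_j^{-14}|v-v'|,\\ |F^{(j)}(y+v)-F^{(j)}(y+v')|&\le Cm_F(y)|v-v'|.\end{aligned}$$

*Proof.* The Fourier transform of $\partial^\gamma\psi$ is supported in the unit ball, and its derivatives of any fixed order grow at most polynomially in $|\gamma|$. Hence

$$\int(1+|y|)^{15+q}|\partial^\gamma\psi(y)|\,dy\le C2^{|\gamma|}.$$

All moments of the convolution kernel which maps $F$ to $\partial^\gamma F_j$ vanish. We may thus subtract from $F$ its Taylor polynomial of degree $14$ at $y$, which gives

$$|\partial^\gamma F_j(y)|\le Cm_F(y)N_j^{-15}(2N_j)^{|\gamma|}.$$

Placing one derivative on $F$ gives $|\partial^\gamma\nabla F^{(j)}(y)|\le Cm_F(y)(2N_j)^{|\gamma|}$. The assertions follow by summing the Taylor series with the help of (18). ∎

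For real switches, Lemma 4 shows that $F^\lambda$ is locally Lipschitz in $y$, uniformly in $z$, and that

$$|F^\lambda-F|\le Cm_F\sum_{j>j_0}N_j^{-2}\le C\delta^2m_F .$$

For large $j_0$ the coefficient $\sigma^\lambda$ is therefore bounded and $f^\lambda$ satisfies (2), with constants independent of $\lambda$. After the time change of Section 3.1, Lemma 6 applies to (7).

Let $\mathcal S_n$ be the set of cells in $\mathcal S$ of level at most $n$. For $\lambda=1_{\mathcal S_n}$ we have $|F^\lambda-F|\le Cm_FN_n^{-15}$. Lemma 6 then gives

$$\mu(\alpha,1_{\mathcal S_n})\to P_{T+\alpha T/4}(u,\cdot)\qquad\text{weakly as }n\to\infty .\tag{19}$$

### 7.4. The holomorphic coupling

Given $S$, we parametrize the speed and the switches by

$$\alpha=\delta\zeta_0,\qquad\lambda_Q=N_{j(Q)}^{13}\zeta_Q\ \text{ for }Q\in S,\qquad\lambda_Q=0\ \text{ for }Q\notin S.\tag{20}$$

**Lemma 5.** *Let $p\ge1$ and $\kappa>0$. For every sufficiently large $j_0$ there is a constant $C_0$ with the following property. For every $u\in E$ and every finite $S\subset\mathcal S$ there is a holomorphic mapping $Z_S$ from the open Euclidean unit ball of $\mathbb C^{1+|S|}$ to $L^p(\Omega)$ such that*

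$$\|Z_S(\zeta)\|_{L^p}\le C_0M_\kappa(u)\prod_{Q\in S}2^{j(Q)/2}.\tag{21}$$

*For real $\zeta$ and bounded Borel functions $\varphi$,*

$$\mathbb E[Z_S(\zeta)\varphi(U_T)]=\int\varphi\,d\mu(\alpha,\lambda).\tag{22}$$

*Proof.* Take $H=\mathcal A^d$. We regard $\alpha$ and $\lambda_Q$ in (20) as elements of $\mathcal A$, and real numbers as constant power series. By (18), multiplication by $\alpha$ has norm at most $6\delta$. For small $\delta$, the binomial series defines $\sqrt a\in\mathcal A$, and $|\sqrt a-1|\le C\delta1_J$.

*Step 1: a fixed point.* Call a predictable $H$-valued field $w$ *admissible* if it satisfies (10). Let $w$ be admissible and $T/4\le t<T$. If $\vartheta_j(z)\ne0$, then either $\omega(t)\le1/N_j$, or $z$ lies in a cell of $S$ of level $j$. In both cases $|\omega(t)w(z)|\le C_*/N_j$. So Lemma 4 applies to every term of $F^\lambda(z,U+\omega w)$. We claim that for admissible $w,w'$

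$$\begin{aligned}|F^\lambda(z,U+\omega w)-F(U)|&\le C\delta\,\omega\,m_F(U),\\ |F^\lambda(z,U+\omega w)-F^\lambda(z,U+\omega w')|&\le C\omega\,m_F(U)\,|w-w'| .\end{aligned}\tag{23}$$

The second bound follows from Lemma 4 and $|\vartheta_j|\le2N_j^{13}$. For the first, expand $F(U)=F^{(j_0)}(U)+\sum_{j>j_0}F_j(U)$ and compare term by term. The term $F^{(j_0)}$ and the terms with $\omega\le1/N_j$, for which $\vartheta_j=1$, contribute at most $Cm_F\,\omega|w|$. A term with $\omega>1/N_j$ contributes at most $Cm_FN_j^{-2}\le Cm_F\,\omega/N_j$. Since $\sum_{j>j_0}1/N_j\le C\delta$, the claim follows.

Define an input $g(w)$ by

$$g_0=1_{[T/4,T)}\,\frac{\sqrt a\,\sigma^\lambda(z,U+\omega w)-\sigma(U)}{\omega},\qquad g_n=\alpha^n\big(g_0+\sigma(U)\big),\quad n\ge1 .$$

Recall that $\omega=1$ wherever $a\neq1$. By (23), this input has size $\eta=C\delta$, and

$$\sum_n[g_n(w)-g_n(w')]_\beta\le C[w-w']_\beta .$$

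The admissible fields, taken up to modification, form a complete metric space for $[\cdot]_\beta$. By Lemma 2(i) and (ii), the mapping $w\mapsto\mathcal T(g(w))$ is a contraction of this space for large $\beta$. Let $w$ be the continuous version of its fixed point, and write $w=D-Y$ as in Lemma 2.

If $\varphi$ vanishes after time $T/4$, then $K^*\varphi=0$ and $\varphi g_0=0$ almost everywhere. Hence $D$, $w$ and $Y$ vanish up to time $T/4$.

*Step 2: the controlled equation.* The definition of $g_n$ makes the series (6) telescope:

$$\Xi(\varphi)-\alpha\,\Xi(K^*\varphi)=\iint\varphi\,g_0\,dW+\alpha\iint(K^*\varphi)\,\sigma(U)\,dW .$$

By the stochastic Fubini theorem, $\Xi(G^*\varphi)=\iint\varphi D$, and the analogous identity holds for $X$. In the sense of distributions we therefore have

$$(\partial_t-a\Delta)D=g_0\dot W+(a-1)\Delta X .$$

On the other hand,

$$(\partial_t-a\Delta)U=f(U)+\sigma(U)\dot W-(a-1)\Delta U .$$

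Put $V=U+\omega w$. Then $V_0=u$ and $V_T=U_T$, and the two equations give

$$(\partial_t-a\Delta)V=af^\lambda(z,V)+\sqrt a\,\sigma^\lambda(z,V)\dot W-h,\tag{24}$$

where

$$h=\omega(\partial_t-a\Delta)Y-\omega'w+(a-1)\Delta(U-X)+af^\lambda(z,V)-f(U).$$

The field $h$ vanishes before $T/4$. Since $\|\Delta Y\|\le C\|LY\|$, the bounds (10) and (23) give

$$\|h\|^2\le C\big(\|LY\|^2+\delta^2\Lambda\big).$$

The matrix $\sqrt a\,\sigma^\lambda(z,V)=\sigma(U)+\omega g_0$ is within $C\delta$ of $\sigma(U)$. For small $\delta$, a Neumann series shows that it has a uniformly bounded inverse in $\mathcal A^{d\times d}$. Put $\theta=(\sigma(U)+\omega g_0)^{-1}h$. By (18),

$$\sup_{|\zeta|\le1}\|\theta(\zeta)\|^2\le C\big(\|LY\|^2+\delta^2\Lambda\big).\tag{25}$$

*Step 3: the change of measure.* Define

$$Z_S(\zeta)=\exp\Big(\iint\theta(\zeta)\cdot dW-\frac12\iint\theta(\zeta)\cdot\theta(\zeta)\,dz\Big),$$

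where the dot product is bilinear and the integrals extend over $[0,T]\times\mathbb T$. The exponent is an $\mathcal A$-valued random variable evaluated at $\zeta$. So $Z_S$ is pathwise holomorphic in the unit ball.

For large $j_0$ we have $\eta\le1$. Lemmas 2(iii) and 3 then give

$$\mathbb E\exp\big(c\delta^{-2}\|LY\|^2\big)\le C3^{n_S},\qquad\mathbb Ee^{c\Lambda}\le CM_1(u).$$

Put $\epsilon=C_1p^2\delta^2$, where $C_1$ is a sufficiently large constant independent of $j_0$. If $\epsilon\le1$, then (25) and the inequalities of Cauchy–Schwarz and Jensen yield

$$\mathbb E\exp\big(2p^2\|\theta(\zeta)\|^2\big)\le\big(C3^{n_S}M_1(u)\big)^\epsilon .\tag{26}$$

Another application of the Cauchy–Schwarz inequality, with the exponential supermartingale of $2p\operatorname{Re}\theta(\zeta)$, gives

$$\mathbb E|Z_S(\zeta)|^p\le\Big(\mathbb E\exp\big(2p^2\|\theta(\zeta)\|^2\big)\Big)^{1/2}.$$

Take $j_0$ so large that $\epsilon\le\min(1,\kappa)$ and $3^{15\epsilon}\le\sqrt2$. Then (5) and (26) imply (21). This uniform bound and Cauchy's formula show that $Z_S$ is holomorphic as an $L^p$-valued mapping.

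Finally let $\zeta$ be real. Then $V(\zeta)$ and $\theta(\zeta)$ are real, and (26) implies Novikov's condition. Under the probability measure $Z_S(\zeta)\mathbb P$, the noise $\dot W-\theta(\zeta)$ is white. Evaluation at $\zeta$ is a continuous algebra homomorphism, so (24) says that the continuous adapted process $V(\zeta)$ solves (7) with this noise. Here the distributional and mild formulations agree, as one sees mode by mode. By uniqueness in law, $V_T(\zeta)=U_T$ has law $\mu(\alpha,\lambda)$ under the new measure. This is (22). ∎

### 7.5. Proof of Theorem 1

Fix $j_0$ as in Lemma 5, and so large that

$$\sum_{Q\in\mathcal S}N_{j(Q)}^{-8}=\sum_{j>j_0}2^{-j/5}\le\frac12 .$$

For every $S$, the polydisc $|\zeta_0|<\frac12$, $|\zeta_Q|<N_{j(Q)}^{-4}$ then lies in the unit ball. In the variables (20), $Z_S$ is thus holomorphic and satisfies (21) for

$$|\alpha|<\delta/2,\qquad|\lambda_Q|<N_{j(Q)}^9=2^{18j(Q)/5},\quad Q\in S .$$

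We write it as $Z_S(\alpha,\lambda)$ and put

$$\tilde Z_S(\alpha)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}Z_S(\alpha,1_{S'}).$$

Consider a Banach space valued function which is holomorphic and bounded by $B$ on a disc of radius $R>1$ about zero. By Schwarz's lemma, its values at $0$ and $1$ differ by at most $2B/R$. Applying this to each $\lambda_Q$ in turn, we obtain from (21)

$$\|\tilde Z_S(\alpha)\|_{L^p}\le C_0M_\kappa(u)\prod_{Q\in S}2^{1-31j(Q)/10}.$$

There are $8^j$ cells of level $j$, so

$$\sum_S\prod_{Q\in S}2^{1-31j(Q)/10}=\prod_{Q\in\mathcal S}\big(1+2^{1-31j(Q)/10}\big)\le\exp\Big(2\sum_{j\ge0}2^{-j/10}\Big)<\infty .$$

Hence $Z(\alpha)=\sum_S\tilde Z_S(\alpha)$ converges absolutely and uniformly in $L^p(\Omega)$ for $|\alpha|<\delta/2$. The sum is holomorphic and bounded by $CC_0M_\kappa(u)$.

Let $\alpha$ be real and let $\varphi$ be bounded and continuous. The measure $\mu(\alpha,1_{S'})$ does not depend on the set $S\supset S'$ used to represent it in (22). Inclusion–exclusion therefore gives

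$$\sum_{S\subset\mathcal S_n}\mathbb E[\tilde Z_S(\alpha)\varphi(U_T)]=\int\varphi\,d\mu(\alpha,1_{\mathcal S_n}).$$

Letting $n\to\infty$ and using (19), we obtain (4) and (8). Both sides of (4) define finite measures, so (4) holds for all bounded Borel functions $\varphi$.

The theorem follows with $r=\delta T/8$ and

$$R^u(\tau)=\mathbb E[Z(4\tau/T)\mid U_T=\cdot\,].$$

Cauchy's estimates give (9). ∎

### 7.6. Proofs of Theorems 2 and 3

For bounded Borel $\varphi$, let $A_n\varphi(u)$ be the $n$th Taylor coefficient of $t\mapsto P_t\varphi(u)$ at a given time $T$. It is a Borel function of $u$, since it is a limit of difference quotients.

*Proof of Theorem 2.* Let $\varphi$ be bounded and continuous. By (9), the Taylor series of $P_t\varphi$ at any positive time can be integrated term by term against $\mu$. Hence $t\mapsto\int P_t\varphi\,d\mu$ is real analytic on $(0,\infty)$. If $\mu P_T=0$, this function vanishes for $t\ge T$ by the semigroup property, and therefore for all $t>0$. Letting $t\to0$ and using the continuity of the paths, we get $\int\varphi\,d\mu=0$. This proves the first assertion.

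For the second, $P_t\varphi(u)$ vanishes for $t\ge T$. By analyticity it vanishes for all $t>0$, and so $\varphi(u)=0$.

For the third, let $\varphi$ be Borel with $\|\varphi\|_\infty\le1$. Cover $[t,T+1]$ by finitely many of the discs given by Theorem 1. The function $g(t')=\int P_{t'}\varphi\,d\mu$ then extends holomorphically to an open rectangle containing $[t,T+1]$, on which $|g|\le C\|\mu\|_{\mathrm{TV}}$. Neither the rectangle nor $C$ depends on $\varphi$ or $\mu$. On the segment $[T,T+1]$ we have $|g|\le\|\mu P_T\|_{\mathrm{TV}}$.

Let $\gamma\in(0,1)$ be the harmonic measure of this segment, seen from $t$, in the rectangle slit along the segment. Since $\log|g|$ is subharmonic,

$$|g(t)|\le(C\|\mu\|_{\mathrm{TV}})^{1-\gamma}\,\|\mu P_T\|_{\mathrm{TV}}^\gamma .$$

It remains to take the supremum over $\varphi$. ∎

*Proof of Theorem 3.* On bounded Borel functions, (9) says that $A_n$ has norm at most $Cr^{-n}$. For $L^p(\pi)$, apply Theorem 1 with the conjugate exponent of $p$. Cauchy's estimates and Hölder's inequality give

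$$|A_n\varphi(u)|^p\le(Cr^{-n})^p\,P_T|\varphi|^p(u).$$

Integration against $\pi$ shows that $A_n$ extends to $L^p(\pi)$ with norm at most $Cr^{-n}$. In both cases $\sum_n\tau^nA_n$ converges in operator norm for $|\tau|<r$, and it equals $P_{T+\tau}$ for real $\tau$.

If $P_t\varphi=e^{\nu t}\varphi$ with $\varphi\neq0$, analytic continuation gives $\sum_n\tau^nA_n\varphi=e^{\nu(T+\tau)}\varphi$. The choices $\tau=\pm ir/2$ yield

$$T\operatorname{Re}\nu+\frac r2|\operatorname{Im}\nu|\le\log(2C),$$

which implies the assertion. ∎

### 7.7. Well-posedness and stability

The following lemma is standard; compare [14]. We include the argument because the coefficients of (7) are only measurable in $z$.

**Lemma 6.** *On a finite time interval, let $\tilde f(z,y)$ and $\tilde\sigma(z,y)$ be Borel functions which are locally Lipschitz in $y$, uniformly in $z$. Suppose that $\tilde\sigma$ is bounded and that $\tilde f$ satisfies (2) uniformly in $z$. Then (1) with these coefficients has a continuous mild solution for every $u\in E$, which is unique pathwise and in law.*

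*Suppose further that a sequence of such coefficients satisfies these bounds with common constants and converges to $(\tilde f,\tilde\sigma)$, uniformly in $z$ and locally uniformly in $y$. Then the solutions converge in probability in the supremum norm.*

*Proof.* For globally Lipschitz coefficients, Picard iteration gives existence, pathwise uniqueness and uniqueness in law. Moreover, for large $p$ the stochastic convolution of a predictable field $g$ satisfies

$$\mathbb E\sup_{[0,t]\times\mathbb T}|\Gamma*(g\dot W)|^p\le C_p\int_0^t\mathbb E\sup_x|g(t',x)|^p\,dt' .\tag{27}$$

See [6, 21] for these facts. In the globally Lipschitz case, (27) and Gronwall's lemma give convergence of the solutions under uniform convergence of the coefficients.

In general, compose the coefficients with the projection onto the ball of radius $n$ in $\mathbb R^d$. Let $U$ and $X$ be the resulting solution and its stochastic convolution. Until $|U|$ reaches $n$, the field $y=U-X$ satisfies

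$$L|y|^2\le C(1+|y|^2+|X|^{q+1})$$

by (15). Up to that time, the maximum principle gives

$$\sup|y|^2\le C\big(1+\sup|u|^2+\sup|X|^{q+1}\big).$$

By (27), the moments of $\sup|X|$ are bounded independently of $n$. The probability that $|U|$ reaches $n$ thus tends to zero as $n\to\infty$, uniformly over the coefficients considered. All assertions follow by localization. ∎
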